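# Theta functions of vertex operator algebras in weight two: convergence and modular invariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miyamoto proved a modular transformation law for $\operatorname{tr}e^{o(x)}q^{L(0)-c/24}$ when $x$ has weight at most one. We prove convergence and an exact transformation law for $x$ of weight at most two, with an arbitrary insertion. No commutativity, Jordan identity or unitarity is assumed, and weight two is the limit of convergence. The main step is a sharp bound on zero modes that holds for every $C_2$-cofinite vertex operator algebra of CFT type.

## 1. Introduction

### Setting

Throughout, $V=\bigoplus_{n\ge0}V_n$ is a $C_2$-cofinite vertex operator algebra with $V_0=\mathbb C\mathbf 1$ and central charge $c_V$. Write $Y(v,z)=\sum v(n)z^{-n-1}$ and $o(v)=v(\operatorname{wt}v-1)$, extended linearly. Zhu's second vertex operator algebra structure on $V$ is
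$$Y[v,z]=Y(e^{zL(0)}v,e^z-1)=\sum v[n]z^{-n-1},\qquad \tilde\omega=\omega-\tfrac{c_V}{24}\mathbf 1 .$$
Its $L[0]$-eigenspaces $V_{[n]}$ satisfy $\bigoplus_{n\le m}V_{[n]}=\bigoplus_{n\le m}V_n=:V_{\le m}$. We write $x^{(k)}$ for the component of $x$ in $V_{[k]}$.

Let $W=\bigoplus_{n\ge0}W(n)$ be an irreducible module, $\tau\in\mathbb H$ and $q=e^{2\pi i\tau}$. Put
$$Z_W(v;x;\tau)=\sum_{n\ge0}\operatorname{tr}_{W(n)}o(v)\,e^{o(x)}q^{L(0)-c_V/24}.\tag{1}$$
For $\gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in SL_2(\mathbb Z)$ put
$$\nu=c\tau+d,\qquad J=\nu^{-L[0]},\qquad t=-\frac{c}{2\pi i\,\nu}.\tag{2}$$

We use the following facts about $x=0$.

**Zhu's theorem** ([Z], [DLM]). *There are finitely many irreducible modules $W_1,\dots,W_m$. The series $Z_W(v;0;\tau)$ converge on $\mathbb H$. As $W$ and $\gamma$ vary, the functions $(v,\tau)\mapsto Z_W(Jv;0;\gamma\tau)$ span a finite-dimensional space. If $V$ is rational, there are constants $M^\gamma_{hk}$ with*
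$$Z_{W_h}(Jv;0;\gamma\tau)=\sum_kM^\gamma_{hk}Z_{W_k}(v;0;\tau).$$

### Previous results

*Weight one.* Miyamoto [M] proved the transformation law for rational $V$, $v=\mathbf 1$ and $x\in V_{\le1}$. Dong, Liu and Ma [DLMa] treated convergence. There are extensions to twisted modules [Y], insertions [K] and quasi-lisse algebras [AEL]. In all of these the exponentiated vector has weight one.

*Weight two.* Krauel and Miyamoto [KM] proved exact laws in two cases: the span of mutually orthogonal conformal vectors, and a Jordan algebra of symmetric matrices in $V_2$. Both general theorems assume convergence. Addabbo and Keller [AK1] proved quasi-modularity of zero-mode correlators and asked for the higher-weight analogue of Miyamoto's theorem. In [AK2] they treat one weight-two vector whose singular operator product with itself closes on that vector and $\mathbf 1$.

*Arbitrary weight, order by order.* Dijkgraaf [D] showed that the second-order pole of the operator product governs the modular anomaly of commuting zero modes; see [GLT] for a rigorous treatment. Ashok, Sengupta, Sudhakar and Watts [ASSW] proved a general asymptotic formula for the $S$-transform. See [S] for correlators.

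*Growth of zero modes.* The preprint [O] proves energy bounds of the optimal order $d-1$ (cf. [CTW]) for fields of weight $d\ge2$. It concerns unitary modules of unitary strongly rational algebras, and its proof uses positivity.

### New results

For $x,v\in V$, let $x_s,v_s$ solve
$$\frac{dx_s}{ds}=\tfrac12\,x_s[1]x_s,\qquad \frac{dv_s}{ds}=x_s[1]v_s,\qquad x_0=x,\quad v_0=v.\tag{3}$$
For $x\in V_{\le2}$ this is a finite-dimensional system. With the notation (2), define
$$(Z_W|\gamma)(v;x;\tau)=Z_W(Jv_t;Jx_t;\gamma\tau).$$

**Theorem 1.** *There is a norm on $V_{[2]}$ for which the following hold.*

*(a) For every $W$ and $v$, the series (1) converges absolutely and locally uniformly for $x\in V_{\le2}$ with $\|x^{(2)}\|<2\pi\operatorname{Im}\tau$. Every $Z_W|\gamma$ is defined and holomorphic on*
$$\mathcal D=\{(x,\tau)\in V_{\le2}\times\mathbb H:\ \|x^{(2)}\|<\pi\operatorname{Im}\tau\}.$$

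*(b) The functions $Z_W|\gamma$ on $V\times\mathcal D$ span a finite-dimensional space. Restriction to $x=0$ is injective on this space.*

*(c) If $V$ is rational, then for all $\gamma\in SL_2(\mathbb Z)$, $v\in V$ and $(x,\tau)\in\mathcal D$,*
$$\boxed{\,Z_{W_h}(Jv_t;Jx_t;\gamma\tau)=\sum_kM^\gamma_{hk}\,Z_{W_k}(v;x;\tau).\,}\tag{4}$$

*(d) For rational $V$, (4) holds on all of $V$ as an identity of formal power series in $x$.*

**Theorem 2.** *For each irreducible module $W$ there are norms on the spaces $W(n)$ with the following property. For every $u\in V_d$ there is a constant $C_u$ such that, for all $n$,*
$$\|o(u)\|_{W(n)}\le\begin{cases}C_u(n+1)^{1/2},&d=1,\\ C_u(n+1)^{d-1},&d\ge2.\end{cases}$$

The new statements are Theorem 1(a)–(c) and Theorem 2. Part (c) has Miyamoto's hypotheses on $V$, and his theorem is the case $x^{(2)}=0$, $v=\mathbf 1$. Compared with [KM], special subalgebras are replaced by the whole weight-two space, and convergence on $\mathcal D$ is proved. Theorem 2 obtains the order of growth in [O] for zero modes without unitarity or rationality.

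Part (d) is a by-product. It is a closed form, for all $\gamma$, of expansions of the kind found in [D], [ASSW] and [S].

Section 6 shows that $V_{\le2}$ cannot be replaced by $V_{\le3}$, that a bound on $x^{(2)}$ proportional to $\operatorname{Im}\tau$ is necessary, and that the exponents in Theorem 2 are optimal.

## 2. Proof of Theorem 2

We define a norm as a weighted supremum of correlation functions in the unit disc. We then show that it is nearly attained at well-separated points satisfying $\sum(1-|z_i|)^{-1}\le n$.

### 2.1. Reduction to a vertex algebra

Let $A=V\oplus W$ be the square-zero extension [LL, §4.8]. Thus $Y(w,z)v=e^{zL(-1)}Y(v,-z)w$ and $Y(w,z)w'=0$ for $v\in V$ and $w,w'\in W$. Give $W(n)$ weight $n+1$. Then $A=\bigoplus_{n\ge0}A_n$ is a graded vertex algebra with $A_0=\mathbb C\mathbf 1$.

By [ABD, Proposition 5.2], the vectors $v(-2)w$ span a subspace of finite codimension in $W$. So $A$ is $C_2$-cofinite. It suffices to prove the bounds for $o(u)=u(d-1)$ on $A_n$, $n\ge1$.

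Let $\phi\in A_n^*$, extended by zero on the other weights. For homogeneous $v_i\in A$ put
$$F_\phi(v_1,z_1;\dots;v_r,z_r)=\phi\bigl(Y(v_1,z_1)\cdots Y(v_r,z_r)\mathbf 1\bigr).$$
By locality and associativity [FB, §4.5], this is a rational function with poles only on the diagonals, symmetric in the pairs $(v_i,z_i)$. It is homogeneous of degree $n-\sum\operatorname{wt}v_i$. For all $m\in\mathbb Z$,
$$\operatorname{Res}_{z=z_j}(z-z_j)^mF_\phi(u,z;\dots;v_j,z_j;\dots)=F_\phi(\dots;u(m)v_j,z_j;\dots).\tag{5}$$

### 2.2. Words and their cost

Choose a finite set $S$ of homogeneous vectors of positive weight which, together with $\mathbf 1$, spans $A$ modulo $C_2(A)$. Let $\Delta\ge1$ bound their weights, and put $\eta=1/(2\Delta)$.

A *word* is an expression built from $\mathbf 1$ and elements of $S$ by products $u(m)u'$, $m\in\mathbb Z$, with any bracketing. Its *letters* are the occurrences of elements of $S$. A letter $s$ has *cost* $\operatorname{wt}s+\eta$. The cost of a word is the sum of the costs of its letters.

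**Lemma 3.** *Words span $A$. For $s,s'\in S$ and $m\ge-1$, the vector $s(m)s'$ is a combination of words of the same weight and of cost at most $\operatorname{cost}s+\operatorname{cost}s'-\eta$.*

*Proof.* For $k\ge1$, the space $A_k$ is spanned by $S\cap A_k$ and vectors $u(-2)u'$ with $\operatorname{wt}u+\operatorname{wt}u'=k-1$. By induction, it is spanned by $S\cap A_k$ and words whose letters have total weight at most $k-1$.

If $k\le2\Delta$, the latter words cost at most $(k-1)(1+\eta)\le k$. So for $0\le k\le2\Delta$, words of cost at most $k+\eta$ span $A_k$. Finally, $s(m)s'$ has weight at most $\operatorname{wt}s+\operatorname{wt}s'\le2\Delta$. ∎

The case $m=-1$ is the essential use of $C_2$-cofiniteness. It is a variant of the idea behind the spanning set of Gaberdiel and Neitzke [GN].

### 2.3. A weighted supremum

Put
$$R=1+20\cdot2^{15\Delta},\qquad \kappa=\frac1{4R}.$$
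For distinct points $z_1,\dots,z_r$ of the open unit disc, define their *radii*
$$\rho_i=\min\Bigl(\kappa(1-|z_i|),\ \min_{j\ne i}|z_i-z_j|\Bigr).$$
Deleting a point decreases no radius. Adding a point $z$ decreases at most six radii. Indeed, two points that both have $z$ as a nearest neighbour subtend an angle of at least $\pi/3$ at $z$.

A *configuration* is a list $X=(s_1,z_1;\dots;s_r,z_r)$ with $s_i\in S$ and distinct $z_i$ in the open unit disc. Write $d_i=\operatorname{wt}s_i$ and $\operatorname{cost}X=\sum\operatorname{cost}s_i$. For a parameter $\varepsilon\in(0,1]$, to be fixed in Lemma 6, put
$$w(X)=\varepsilon^{\operatorname{cost}X}\prod_i\rho_i^{d_i},\qquad N_p(\phi)=\sup_{\operatorname{cost}X\le p}w(X)|F_\phi(X)|.$$

**Lemma 4.** $N_p(\phi)<\infty$.

*Proof.* Only finitely many label sequences have cost at most $p$. So it suffices to bound $|F_\phi|\prod\rho_i^{e_i}$ for fixed vectors $v_i\in A_{e_i}$ and any fixed homogeneous functional $\phi$. We use induction on $r$, the case $r=0$ being trivial.

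By symmetry, consider the region where $\rho_1$ is the smallest radius. Commuting the nonnegative modes of $v_1$ to the right gives
$$F_\phi=\sum_{m\ge0}z_1^mF_{\phi\circ v_1(-m-1)}(v_2,z_2;\dots)+\sum_{j\ge2}\sum_{m\ge0}\frac{F_\phi(\dots;v_1(m)v_j,z_j;\dots)}{(z_1-z_j)^{m+1}}.$$
Both sums are finite. By induction, the first is $O(\prod_{i\ge2}\rho_i^{-e_i})$, which suffices because $\rho_1\le1$.

Since $|z_1-z_j|\ge\rho_j$, a term of the second sum is $O(\rho_j^{-e_1-e_j}\prod_{i\ne1,j}\rho_i^{-e_i})$. This suffices because $\rho_j\ge\rho_1$. ∎

**Lemma 5.** *Let $v\in A_e$ be a word of cost $k$. There is a constant $C_v$, depending only on the word and on $\Delta$, such that*
$$\varepsilon^{k+k'}\rho_1^{\,e}\prod_{i\ge2}\rho_i^{d_i}\;\bigl|F_\phi(v,z_1;s_2,z_2;\dots;s_r,z_r)\bigr|\le C_vN_p(\phi)$$
*whenever $k'=\sum_{i\ge2}\operatorname{cost}s_i$ satisfies $k+k'\le p$.*

*Proof.* Let $b_1,\dots,b_l$ be the letters of $v$, and let $E$ be their total weight. We claim that there is a finite complex measure $\mu$, compactly supported in
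$$\{\zeta\in\mathbb C^l:\ |\zeta_i|\le\tfrac12,\ \zeta_i\ne\zeta_j\text{ for }i\ne j\},$$
such that
$$F_\phi(v,z_1;\dots)=\delta^{E-e}\int F_\phi(b_1,z_1+\delta\zeta_1;\dots;b_l,z_1+\delta\zeta_l;\dots)\,d\mu(\zeta).\tag{6}$$
Here the other insertions are arbitrary, $\delta>0$ is at most their distance from $z_1$, and $\mu$ depends only on the word.

The claim is clear for $\mathbf 1$ and for a letter. For $v=u(m)u'$, write (5) as an integral over $|z-z_1|=\delta/4$. Apply induction, with $\delta/8$ in place of $\delta$, first to $u'$ at $z_1$ and then to $u$ at $z$. The two clusters have radius at most $\delta/16$, so they are separated. This proves (6).

Now take $\delta=\rho_1$. On the support of $\mu$, the new points have mutual distances at least $\alpha\delta$, for some $\alpha>0$ depending only on the word. Each new point $z$ is at distance at least $\delta/2$ from $z_2,\dots,z_r$, and satisfies $\kappa(1-|z|)\ge\delta/2$.

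At most $6l$ of the old radii decrease, each by a factor of at most $2$. So each configuration $X'$ in (6) satisfies
$$w(X')\ge\alpha'\varepsilon^{k+k'}\delta^E\prod_{i\ge2}\rho_i^{d_i},$$
where $\alpha'>0$ depends only on the word and on $\Delta$. Substituting $|F_\phi(X')|\le N_p(\phi)/w(X')$ in (6) proves the lemma. ∎

### 2.4. Crowded configurations are far from extremal

Call $X$ *crowded* if $|z_i-z_j|\le\kappa(1-|z_i|)$ for some $i\ne j$.

**Lemma 6.** *There is $\varepsilon>0$, independent of $n,\phi,p$, such that every crowded $X$ of cost at most $p$ satisfies*
$$w(X)|F_\phi(X)|\le\tfrac12N_p(\phi).$$

*Proof.* Let $\sigma\le\kappa$ be the minimum of $|z_i-z_j|/(1-|z_i|)$ over $i\ne j$. Renumber so that it is attained at $(i,j)=(1,2)$. Put $\delta=|z_1-z_2|=\rho_1$. Then $\rho_j\ge\sigma(1-|z_j|)$ for all $j$.

Let $U$ be the disc $|z-z_1|\le2R\delta$. Its radius is at most $(1-|z_1|)/2$. Therefore
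$$\kappa(1-|z|)\ge\delta/2\quad(z\in U),\qquad \delta/2\le\rho_j\le2R\delta\quad(z_j\in U).\tag{7}$$
By comparing areas, $U$ contains at most $(8R+1)^2$ of the points.

*The contour.* Let $\Gamma_0$ be the circle $|z-z_1|=R\delta$. For $j\ge2$, let $U_j$ be the open disc of radius $\rho_j/4$ about $z_j$. These discs have disjoint closures. If $U_j$ meets $\Gamma_0$, then $\rho_j\le|z_j-z_1|\le4R\delta/3$. Replace each arc $\Gamma_0\cap U_j$ by the arc of $\partial U_j$ outside $\Gamma_0$. This gives a Jordan curve $\Gamma$ on which
$$R\delta\le|z-z_1|\le\tfrac53R\delta,\qquad |z-z_j|\ge\rho_j/4\quad(j\ge2).\tag{8}$$

The open discs of radius $\rho_j/2$ about the $z_j$ are disjoint. If $U_j$ meets $\Gamma_0$, the corresponding larger disc contains an arc of $\Gamma_0$ of length $\rho_j/2$. So these $\rho_j$ have sum at most $4\pi R\delta$. Hence $\Gamma$ has length at most $(2\pi+2\pi^2)R\delta\le10\pi R\delta$.

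Put
$$f(z)=F_\phi(s_1,z;s_2,z_2;\dots;s_r,z_r),\qquad h(z)=\frac1{z-z_1}-\frac1{z-z_2}.$$
The residue theorem gives
$$F_\phi(X)=\frac1{2\pi i}\oint_\Gamma fh\,dz-\sum_{\substack{j\ge2\\ z_j\text{ inside }\Gamma}}\operatorname{Res}_{z_j}(fh).\tag{9}$$

*The integral.* Move $z_1$ to a point $z\in\Gamma$. By (7) and (8), its new radius is at least $\delta/8$. At most six other radii decrease, each by a factor of at most $4$. Thus $w(X)|f(z)|\le2^{15\Delta}N_p(\phi)$.

On $\Gamma$ we also have $|h|\le1/(R(R-1)\delta)$. After multiplication by $w(X)$, the first term of (9) therefore has modulus at most
$$\frac{5\cdot2^{15\Delta}}{R-1}N_p(\phi)=\tfrac14N_p(\phi).$$

*The residues.* For $z_j\in U$ with $j\ge2$, expand $h=\sum_{m\ge-1}h_{j,m}(z-z_j)^m$. By (7), $|h_{j,m}|\le2(2/\delta)^{m+1}$. By (5),
$$\operatorname{Res}_{z_j}(fh)=\sum_{m=-1}^{d_1+d_j-1}h_{j,m}F_\phi(\dots;s_1(m)s_j,z_j;\dots).$$

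Expand $s_1(m)s_j$ by Lemma 3, and apply Lemma 5 to the points $z_2,\dots,z_r$. Deleting $z_1$ decreases no radius, and the cost drops by at least $\eta$. So, after multiplication by $w(X)$, each term has modulus at most
$$C\varepsilon^\eta\,\delta^{-m-1}\frac{\delta^{d_1}\rho_j^{d_j}}{\rho_j^{d_1+d_j-m-1}}N_p(\phi)=C\varepsilon^\eta(\rho_j/\delta)^{m+1-d_1}N_p(\phi).$$
The constant is uniform because only finitely many triples $(s_1,s_j,m)$ occur.

By (7) and the bound on the number of points in $U$, all the residues together contribute at most $C'\varepsilon^\eta N_p(\phi)$. Here $C'$ depends only on $A$ and $S$. Choose $\varepsilon$ with $C'\varepsilon^\eta\le\frac14$. ∎

Fix this $\varepsilon$, and put $N(\phi)=\sup_pN_p(\phi)$.

**Lemma 7.** *$N$ is a norm on $A_n^*$. For each $\phi\ne0$ there is an uncrowded configuration $X$ with*
$$w(X)|F_\phi(X)|\ge\tfrac12N(\phi),\qquad \sum_i\frac{d_i}{1-|z_i|}\le n.\tag{10}$$

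*Proof.* Let $\phi\ne0$. Words span $A_n$, so Lemma 5 with the single point $z_1=0$ shows that $N_p(\phi)>0$ for large $p$. Fix such a $p$. On configurations of cost at most $p$, consider
$$g(X)=w(X)|F_\phi(X)|\prod_i(1-|z_i|)^\theta .$$
For small $\theta>0$, the set where $g\ge\frac34N_p(\phi)$ is nonempty. Its members are uncrowded by Lemma 6, and they satisfy $(1-|z_i|)^\theta\ge\frac34$. Their points therefore stay away from the boundary and from each other, so the set is compact. Let $X$ maximize $g$.

Being uncrowded is an open condition, and it implies $\rho_i=\kappa(1-|z_i|)$. Dilate all points of $X$ by a real factor $\lambda$ near $1$. By homogeneity of $F_\phi$, the value of $g$ is a positive constant times
$$\lambda^{n-\sum d_i}\prod_i(1-\lambda|z_i|)^{d_i+\theta}.$$
Its logarithmic derivative vanishes at $\lambda=1$, so
$$n-\sum_id_i=\sum_i(d_i+\theta)\frac{|z_i|}{1-|z_i|}.$$
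This gives the second inequality in (10).

In particular $\operatorname{cost}X\le2n$, so $N_p(\phi)\le\frac43N_{2n}(\phi)$ for all large $p$. Thus $N$ is finite, and it is a norm. Choosing $p$ with $N_p(\phi)\ge\frac23N(\phi)$ gives the first inequality in (10). ∎

### 2.5. End of the proof

Give $A_n$ the norm dual to $N$. Let $u\in A_d$ with $d\ge1$, and suppose that $\psi=\phi\circ o(u)$ is nonzero. Choose $X$ as in Lemma 7 for $\psi$. Since $o(u)\mathbf 1=0$, the commutator formula gives
$$F_\psi(X)=\sum_{i=1}^r\sum_{m=0}^{d-1}\binom{d-1}{m}z_i^{d-1-m}F_\phi(\dots;u(m)s_i,z_i;\dots).$$

Fix expansions in words of the finitely many vectors $u(m)s$ that can occur. The weight of $u(m)s_i$ is at most $d_i+d-1$. Since $\varepsilon$ and $\kappa$ are now fixed, Lemma 5 gives
$$N(\psi)\le2w(X)|F_\psi(X)|\le C_uN(\phi)\sum_{i=1}^r(1-|z_i|)^{-(d-1)}.$$
For $d\ge2$, the last sum is at most $n^{d-1}$ by (10).

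For $d=1$ we must bound $r$. By (10), at most $\sqrt n$ points have $1-|z_i|\le n^{-1/2}$. The points with $y<1-|z_i|\le2y$ are centres of disjoint discs of radius $\kappa y/2$. These discs lie in the region $1-3y<|z|<1$, which has area at most $6\pi y$. So there are at most $24/(\kappa^2y)$ such points. Summing over $y=2^kn^{-1/2}$, $k\ge0$, gives $r\le(1+48\kappa^{-2})\sqrt n$. This proves Theorem 2. ∎

## 3. A differential equation for the trace

A *formal function* of $x\in V$ is a series whose term of degree $k$ is the value at $(x,\dots,x)$ of a $k$-linear map. Vector values are allowed. We write $f'(u)$, $f''(u,v)$, and so on, for directional derivatives. If a direction depends on $x$, it is substituted after differentiating. Put
$$T=L[-1],\qquad D=x[0],\qquad B=x[1].$$

We use Kronecker's function
$$\Phi_\tau(z,\lambda)=\frac{e^z}{e^z-1}+\frac1{e^\lambda-1}-\sum_{m,l\ge1}q^{ml}\bigl(e^{mz+l\lambda}-e^{-mz-l\lambda}\bigr).$$
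The difference $\Phi_\tau-z^{-1}-\lambda^{-1}$ is holomorphic near $(0,0)$. In the notation (2), its classical transformation law [Za, §3] is
$$\Phi_{\gamma\tau}(z/\nu,\lambda/\nu)=\nu\,e^{-tz\lambda}\,\Phi_\tau(z,\lambda).\tag{11}$$

For $s\in\mathbb C$ define
$$K^\tau_s(z,\lambda)=e^{sz\lambda}\Phi_\tau(z,\lambda)-\lambda^{-1}\in z^{-1}\mathbb C[[z,\lambda]],$$
$$P^\tau_s(x;u,v)=\operatorname{Res}_zY[K^\tau_s(z,-D)u,z]v .$$
In each degree in $x$, the residue is a finite sum. Consider the equation
$$f''(u,v)=f'\bigl(P^\tau_s(x;u,v)\bigr)\quad\text{for all }u,v\in V.\tag{$E^\tau_s$}$$
It is linear in $f$. It determines the term of degree $k+2$ from the terms of lower degree. Hence **a solution is determined by its constant and linear terms**.

Call $f$ *invariant* if $f'(Tw)=f'(Dw)=0$ for all $w\in V$.

Convergence of the character gives $\dim W(n)\le e^{o(n)}$. By Theorem 2, each Taylor coefficient in $x$ of (1) therefore converges for all $\tau\in\mathbb H$.

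**Proposition 8.** *The formal function $f(x)=Z_W(\mathbf 1;x;\tau)$ is invariant and solves $(E^\tau_0)$. Moreover, $f'(v)=Z_W(v;x;\tau)$.*

This is a generating-function form of Zhu's recursion with zero modes inserted; compare [Z], [GHJ], [AK1].

*Proof.* In this proof only, write $u_m=u(\operatorname{wt}u-1+m)$, extended linearly. The commutator and iterate formulas, after the substitution $y=e^z-1$, give
$$[u_m,v_k]=\bigl(\operatorname{Res}_ze^{mz}Y[u,z]v\bigr)_{m+k},\tag{12}$$
$$o\Bigl(\operatorname{Res}_z\frac{e^z}{e^z-1}Y[u,z]v\Bigr)=u_0v_0+\sum_{m\ge1}(u_{-m}v_m+v_{-m}u_m).\tag{13}$$
The vector on the left of (13) is Zhu's product $\operatorname{Res}_y y^{-1}(1+y)^{\operatorname{wt}u}Y(u,y)v$.

Put $\langle O\rangle=\operatorname{tr}_WOe^{o(x)}q^{L(0)-c_V/24}$, and compute with formal series in $x$ and $q$. By (12), $[o(x),u_m]=(Du)_m$. Cyclicity of the trace then gives
$$\langle u_mv_{-m}\rangle=q^{-m}\langle v_{-m}(e^Du)_m\rangle\qquad(m\in\mathbb Z).\tag{14}$$
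It also gives $f'(v)=\langle v_0\rangle$ and $f'(Dw)=\langle[o(x),w_0]\rangle=0$. Since $T=L(-1)+L(0)$, we have $o(Tw)=0$. Thus $f$ is invariant.

For a series $h(z,\lambda)$, write
$$\{h\}=\bigl\langle o\bigl(\operatorname{Res}_zY[h(z,-D)u,z]v\bigr)\bigr\rangle.$$
For $m\ge1$, (14) gives
$$\langle v_{-m}u_m\rangle=q^m\langle[(e^{-D}u)_m,v_{-m}]\rangle+q^m\langle v_{-m}(e^{-D}u)_m\rangle,$$
$$\langle u_{-m}v_m\rangle=-q^m\langle[(e^Du)_{-m},v_m]\rangle+q^m\langle(e^Du)_{-m}v_m\rangle.$$
Iterating these identities and using (12), we get
$$\langle v_{-m}u_m\rangle=\sum_{l\ge1}q^{ml}\{e^{mz+l\lambda}\},\qquad \langle u_{-m}v_m\rangle=-\sum_{l\ge1}q^{ml}\{e^{-mz-l\lambda}\}.\tag{15}$$

Duhamel's formula for the derivative of an exponential gives
$$f''(u,v)=\Bigl\langle v_0\Bigl(\frac{e^D-1}{D}u\Bigr)_0\Bigr\rangle.$$
The power series $\beta(\lambda)=(e^\lambda-1)^{-1}-\lambda^{-1}$ satisfies
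$$\frac{e^D-1}{D}-e^D=(e^D-1)\beta(-D).$$
Using (14) twice with $m=0$, we obtain
$$f''(u,v)-\langle u_0v_0\rangle=\langle[(\beta(-D)u)_0,v_0]\rangle=\{\beta\}.\tag{16}$$

Equations (13), (15) and (16) give $f''(u,v)=\{K^\tau_0\}$, which is $(E^\tau_0)$. In each degree in $x$, both sides are finite sums of products of convergent $q$-series. So the identity holds for every $\tau\in\mathbb H$. ∎

## 4. The effect of the flow

Let $Q=\frac12x[1]x$ and $\mathcal Lf=f'(Q)$. The derivation $\mathcal L$ raises degree by one. So (3) has a unique formal solution, polynomial in $s$ in each degree, and
$$f_s(x):=f(x_s)=(e^{s\mathcal L}f)(x).$$

**Proposition 9.** *Let $f$ be invariant. Then:*

1. *$f_s$ is invariant.*
2. *$f_s'|_x(v)=f'|_{x_s}(v_s)$.*
3. *If $f$ solves $(E^\tau_r)$, then $f_s$ solves $(E^\tau_{r+s})$.*

*Proof.* We need three identities:
$$[B,T]=D,\qquad [B,Y[w,z]]=Y[(B+zD)w,z],\qquad \mathcal LD=[B,D].\tag{17}$$
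The first two are translation covariance and the commutator formula. For the third, the commutator formula gives
$$[B,D]=(x[0]x)[1]+(x[1]x)[0],\qquad [D,B]=(x[0]x)[1].$$
Subtracting, we find $[B,D]=Q[0]=\mathcal LD$.

Skew-symmetry gives $u[1]v\equiv v[1]u$ modulo $TV$. For invariant $f$, the chain rule therefore gives
$$(\mathcal Lf)'(u)=f''(Q,u)+f'(Bu),\tag{18}$$
$$(\mathcal Lf)''(u,v)=f'''(Q,u,v)+f''(Bu,v)+f''(u,Bv)+f'(u[1]v).\tag{19}$$

(1) By (17) and (18), $(\mathcal Lf)'(Tw)=f'(TBw+Dw)=0$. Applying $\mathcal L$ to $f'(Dw)=0$ gives $f''(Q,Dw)=-f'([B,D]w)$. Hence $(\mathcal Lf)'(Dw)=f'(DBw)=0$. So $\mathcal L$ preserves invariance, and so does $e^{s\mathcal L}$.

(2) By (3), (18) and part (1), the derivative in $\sigma$ of $f_{s-\sigma}'|_{x_\sigma}(v_\sigma)$ is zero. Compare $\sigma=0$ with $\sigma=s$.

(3) Abbreviate $K=K^\tau_{r+s}(z,-D)$ and $P(u,v)=P^\tau_{r+s}(x;u,v)$. We have $\partial_sK=z-zDK$. By (17), $\mathcal LK=[B,K]$. Thus
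$$\begin{aligned}
\partial_sP(u,v)&=u[1]v-\operatorname{Res}_zY[zDKu,z]v,\\
\mathcal LP(u,v)&=\operatorname{Res}_zY[BKu,z]v-P(Bu,v),\\
BP(u,v)&=\operatorname{Res}_zY[(B+zD)Ku,z]v+P(u,Bv).
\end{aligned}$$
It follows that
$$u[1]v-\partial_sP(u,v)-BP(u,v)+\mathcal LP(u,v)+P(Bu,v)+P(u,Bv)=0.\tag{20}$$

Put $G_s(u,v)=f_s''(u,v)-f_s'(P(u,v))$. By (18) and (19), the expression
$$\partial_sG_s(u,v)-\mathcal LG_s(u,v)-G_s(Bu,v)-G_s(u,Bv)$$
equals $f_s'$ applied to the left side of (20). It therefore vanishes.

Both $\mathcal L$ and $B$ raise the degree in $x$, and $G_0=0$. Induction on that degree gives $G_s=0$. ∎

## 5. Proof of Theorem 1

**Part (a).** There are finitely many irreducible modules. By Theorem 2, a large multiple of any norm on $V_{[2]}$ satisfies
$$\|o(u)\|_{W(n)}\le(n+1)\|u\|,\qquad \|u[1]u'\|\le2\|u\|\|u'\|$$
for all $W$, $n$ and $u,u'\in V_{[2]}$. Fix such a norm.

Locally uniformly in $(x,\tau)\in V_{\le2}\times\mathbb H$, the $n$-th term of (1) has modulus at most
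$$C\,\dim W(n)\,(n+1)^C\exp\bigl(C\sqrt{n+1}+n\|x^{(2)}\|-2\pi n\operatorname{Im}\tau\bigr).$$
Since $\dim W(n)\le e^{o(n)}$, the series converges as stated.

The product $u[1]u'$ maps $V_{[k]}\times V_{[l]}$ to $V_{[k+l-2]}$. So $x_s^{(2)}$ solves the first equation of (3) by itself. Compare its power series in $s$ with that of the solution of $\dot y=y^2$. This shows that it is holomorphic for $|s|\|x^{(2)}\|<1$, with
$$\|x_s^{(2)}\|\le\frac{\|x^{(2)}\|}{1-|s|\|x^{(2)}\|}.$$

Given $x_s^{(2)}$, the equation for $x_s^{(1)}$ is linear, and $x_s^{(0)}$ is obtained by integration. If $v\in V_{\le k}$, the equation for $v_s$ is linear on $V_{\le k}$. Hence $x_s$ and $v_s$ are holomorphic in $(s,x)$ on the same region.

Since $|\nu|\ge|c|\operatorname{Im}\tau$, we have $|t|\le1/(2\pi\operatorname{Im}\tau)$. On $\mathcal D$ this gives $|t|\|x^{(2)}\|<\frac12$, and so
$$\|(Jx_t)^{(2)}\|<2\pi|\nu|^{-2}\operatorname{Im}\tau=2\pi\operatorname{Im}\gamma\tau .$$
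Thus $Z_W|\gamma$ is holomorphic on $\mathcal D$.

**Parts (b)–(d).** Fix $\gamma$ and $\tau$. The grading gives
$$Y[Ju,z/\nu]Jv=JY[u,z]v,\qquad (Jx)[0]=\nu^{-1}JDJ^{-1},\qquad TJ=\nu JT.$$
By (11), $K_0^{\gamma\tau}(z/\nu,\lambda/\nu)=\nu K^\tau_{-t}(z,\lambda)$. Substituting $z/\nu$ for $z$ in the residue, we get
$$P_0^{\gamma\tau}(Jx;Ju,Jv)=J\,P^\tau_{-t}(x;u,v).$$

By Proposition 8, the formal function $f(x)=Z_W(\mathbf 1;Jx;\gamma\tau)$ is therefore invariant and solves $(E^\tau_{-t})$. By Proposition 9, $f_t$ solves $(E^\tau_0)$, and
$$f_t'(v)=(Z_W|\gamma)(v;x;\tau),\qquad f_t(0)=(Z_W|\gamma)(\mathbf 1;0;\tau).$$
The equation $(E^\tau_0)$ depends on neither $W$ nor $\gamma$.

Suppose that a linear combination of the $Z_W|\gamma$ vanishes at $x=0$ for all $v$ and $\tau$. For each $\tau$, the corresponding combination of the $f_t$ solves $(E^\tau_0)$ and has zero constant and linear terms. So it is zero, and the original combination vanishes as a formal function of $x\in V$.

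For fixed $\tau$, the slice of $\mathcal D$ is convex and contains $0$. By (a) and the identity theorem, the combination vanishes on $\mathcal D$.

This proves the injectivity in (b). Finite-dimensionality then follows from Zhu's theorem. For rational $V$, apply the same argument to $Z_{W_h}|\gamma-\sum_kM^\gamma_{hk}Z_{W_k}$. This gives (c) and (d). ∎

## 6. Special cases and sharpness

**Miyamoto's theorem.** Let $u,v\in V_{[1]}$; this space equals $V_1$ when $L(1)V_1=0$. Miyamoto's function $Z_W(v;u;\tau)$ is our $Z_W(\mathbf 1;\xi(v,u,\tau);\tau)$, where
$$\xi(v,u,\tau)=2\pi i(v+\tau u)+\pi i\,u[1](v+\tau u).$$
On $V_{\le1}$ the flow is $x_s=x+\frac s2x[1]x$. Put $v'=dv+bu$, $u'=cv+au$ and $w=v'+\tau u'$. Then $w=\nu(v+\gamma\tau\,u)$ and $\nu u'-cw=u$. Hence
$$J\,\xi(v',u',\tau)_t=\xi(v,u,\gamma\tau).$$
So (4) gives the Main Theorem as stated in [M, §4].

**Jordan algebras.** Let $\mathcal G\subset V_{[2]}$ be any Jordan algebra under $u\cdot v=\frac12u[1]v$, with unit $\tilde\omega$. On $\mathcal G$ the flow is $x_s=x\cdot(\tilde\omega-sx)^{-1}$. Put $\Omega=\tau\tilde\omega+x/(2\pi i)$ and $\Theta_W(\Omega)=\operatorname{tr}_We^{2\pi i\,o(\Omega)}$. Then (4) becomes
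$$\Theta_{W_h}\bigl((a\Omega+b)(c\Omega+d)^{-1}\bigr)=\sum_kM^\gamma_{hk}\Theta_{W_k}(\Omega).$$
This holds unconditionally near $\mathbb H\tilde\omega$, and it persists under analytic continuation. For symmetric matrices, under the convergence hypothesis of [KM], it gives their inversion formula on the Siegel half-space.

**The Moonshine module.** For $V^\natural$, the space $V_{[2]}$ is the $196884$-dimensional Griess algebra, and $M^\gamma=1$. The function $Z(x;\tau)=\operatorname{tr}e^{o(x)}q^{L(0)-1}$ is holomorphic and Monster-invariant near $\{0\}\times\mathbb H$ in $V_{[2]}\times\mathbb H$. It satisfies
$$Z(0;\tau)=j(\tau)-744,\qquad Z(\nu^{-2}x_t;\gamma\tau)=Z(x;\tau).$$
For comparison, the Jordan subalgebra of $V^\natural$ exhibited in [KM] has dimension $300$.

**A bound on $x^{(2)}$ is necessary.** For $x=2\pi i\sigma\tilde\omega$ and $v=\mathbf 1$, the series (1) is the character at $\tau+\sigma$. If $W$ is infinite-dimensional, it diverges at $\sigma=-i\operatorname{Im}\tau$.

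**Weight three fails.** Let $V=V_L$, where $L\ne0$ is an even positive-definite lattice. Take a unit vector $h\in\mathbb R\otimes L$ and $x=h(-1)^3\mathbf 1$. Then $o(x)$ is Hermitian for the standard positive form, and $o(x)e^\alpha=(h,\alpha)^3e^\alpha$. For $y>0$ and real $s\ne0$,
$$\sum_{k\ge0}\frac{s^{2k}}{(2k)!}\operatorname{tr}_Vo(x)^{2k}e^{-2\pi yL(0)}\ \ge\ \sum_{\alpha\in L}\cosh\bigl(s(h,\alpha)^3\bigr)e^{-\pi y(\alpha,\alpha)}=\infty .$$
So the Taylor series of $Z_V(\mathbf 1;sx;iy)$ in $s$ has radius of convergence zero. Theorem 1(a) therefore fails on $V_{\le3}$.

**The exponents in Theorem 2 are optimal.** In $V_L$, the eigenvalues $(h,\alpha)$ of $h(0)$ attain order $\sqrt n$. For $d\ge2$, let $L$ have rank at least two, take orthonormal $h_1,h_2$, and put $u=h_1(1-d)h_2(-1)\mathbf 1$. Then
$$o(u)\,h_1(-n)\mathbf 1=n\tbinom{-n-1}{d-2}h_2(-n)\mathbf 1,\qquad o(u)\,h_2(-n)\mathbf 1=n\tbinom{n-1}{d-2}h_1(-n)\mathbf 1 .$$
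So $o(u)$ has an eigenvalue on $V_n$ whose modulus is asymptotic to $n^{d-1}/(d-2)!$. No choice of norms can give a smaller exponent.
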